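# A short proof that the ℓ^p-spectrum of discrete Hodge Laplacians is independent of p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartmann and Keller proved that Hodge Laplacians on weighted simplicial complexes, and more generally positive magnetic Schrödinger operators on graphs, have the same spectrum on every $\ell^p$. They assume uniform subexponential volume growth and a form bound on the negative part of the curvature or potential. We give an elementary, self-contained proof which obtains both spectral inclusions at once. It also shows that the form bound is unnecessary.

## 1. The theorem and its background

Let $X$ be a countable set and $m:X\to(0,\infty)$. Write $\ell^p=\ell^p(X,m)$ and $\langle f,g\rangle=\sum_X mf\bar g$. Let $C_c$ be the finitely supported complex functions on $X$. We are given

- symmetric edge weights $b(x,y)\ge0$ with $b(x,x)=0$ and $\sum_y b(x,y)<\infty$;
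- phases $o(x,y)=\overline{o(y,x)}$ of modulus one;
- a potential $c:X\to\mathbb R$.

We call $x,y$ *neighbours* if $b(x,y)>0$. Sums involving $b$ run over neighbours only. Put

$$\mathcal Hf(x)=\frac1{m(x)}\Big(\sum_y b(x,y)\big(f(x)-o(x,y)f(y)\big)+c(x)f(x)\Big)$$

and, for $f\in C_c$,

$$Q(f)=\langle \mathcal Hf,f\rangle=\frac12\sum_{x,y}b(x,y)\,|f(x)-o(x,y)f(y)|^2+\sum_x c(x)|f(x)|^2 .$$

As in [BK], we assume that $Q$ is nonnegative and closable in $\ell^2$. Let $H$ be the self-adjoint operator associated with its closure.

Let $d$ be a pseudometric on $X$ with closed balls $B_r(x)$. We allow the value $\infty$ and set $e^{-\infty}=0$. There are two hypotheses.

**(D)** *The metric is intrinsic with finite jump size:* $\sum_y b(x,y)d(x,y)^2\le m(x)$ for all $x$, and $d(x,y)\le s<\infty$ for all neighbours $x,y$.

**(V)** *Uniform subexponential growth:* for every $\varepsilon>0$ there is $C_\varepsilon\ge1$ such that $m(B_r(x))\le C_\varepsilon e^{\varepsilon r}m(x)$ for all $x\in X$ and $r\ge0$.

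**Theorem 1.** *Assume (D) and (V). For $1\le p<\infty$, the semigroup $e^{-tH}$ extends from $\ell^2\cap\ell^p$ to a strongly continuous semigroup on $\ell^p$. Let $-H_p$ be its generator, and let $H_\infty=H_1^*$. Then*

$$\sigma(H_p)=\sigma(H)\qquad\text{for all }1\le p\le\infty .$$

### Previous results

Spectral independence was proved by Hempel and Voigt [HV] for Schrödinger operators on $\mathbb R^n$. Sturm [St] proved it on manifolds with uniform subexponential growth and a lower Ricci bound. Bauer, Hua and Keller [BHK, Theorem 2.1] proved Theorem 1 for $o\equiv1$ and $c\ge0$.

The best previous result I know in the present setting is that of Bartmann and Keller [BK, Theorem 4.4]. They prove Theorem 1 under the additional hypothesis that, for some $M,C\geq 0$,

$$\sum_x c_-(x)|f(x)|^2\le M\,Q(f)+C\|f\|_2^2\qquad(f\in C_c),\tag{F}$$

where $c_-=\max(-c,0)$. From it they deduce spectral independence for Hodge Laplacians [BK, Theorems 1.2 and 5.5].

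Their proof follows [St] and [BHK]. It uses

- a Davies–Gaffney–Grigor'yan estimate, obtained by exhaustion with finite sets;
- invariance of the form domain under Lipschitz multipliers, and Kato's perturbation theorem for sectorial forms (both steps use (F));
- an $\ell^1\to\ell^2\to\ell^\infty$ factorization of the squared resolvent;
- interpolation, and a separate analytic continuation argument for each spectral inclusion.

### What is new

The proof in Section 2 replaces these steps by Schur's test and two short estimates with the bounded weight $e^{-\varepsilon d(a,\cdot)}$. The first estimate shows that invertibility of an exponentially decaying matrix does not depend on $p$. The second shows that a single resolvent $R=(H+\alpha)^{-1}$ is such a matrix. The theorem then follows from the identity $(H_p-z)R=I-(z+\alpha)R$.

We never perturb an unbounded operator, and so (F) is not needed. Section 4 shows that Theorem 1 is strictly stronger than [BK, Theorem 4.4].

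The underlying ideas are classical. Lemma 2 is Schur's test combined with the volume estimates of [BHK]. Lemma 3 is an $\ell^p(X,m)$ version of a lemma of Jaffard [J, Proposition 2], proved here by exponential weights in the spirit of Combes–Thomas [CT] and Shubin [Sh]. Lemma 4 uses the method of Gaffney [G] and Davies [D]; see [BHY] for graphs. General theorems deriving spectral independence from weighted norm estimates are due to Liskevich–Vogt [LV] and Kunstmann–Vogt [KV].

None of these results is assumed. Besides basic facts on self-adjoint operators, the proof of Theorem 1 uses two textbook facts.

1. If $-L$ generates a strongly continuous semigroup with $\|P_t\|\le Ke^{\kappa t}$, then for $\alpha>\kappa$ the operator $L+\alpha$ is invertible and $(L+\alpha)^{-1}f=\int_0^\infty e^{-\alpha t}P_tf\,dt$ [EN, Theorem II.1.10].
2. A closed, densely defined operator and its adjoint have the same spectrum, up to complex conjugation if the pairing is sesquilinear.

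## 2. Proof of Theorem 1

A matrix acts by $Af(x)=\sum_yA(x,y)f(y)$. Every bounded operator $A$ on $\ell^p$, $p<\infty$, is given in this way by the matrix $A(x,y)=(A1_y)(x)$. Let

$$E_\gamma(x,y)=e^{-\gamma d(x,y)}.$$

Call $A$ **localized** if $|A|\le CE_\gamma$ entrywise for some $C,\gamma>0$.

**Lemma 2.** *Assume (V). Every localized matrix is bounded on $\ell^p$ for $1\le p\le\infty$, and all balls are finite.*

*Proof.* It suffices to treat $E_\gamma$. From (V) we get

$$m(y)\le C_\varepsilon e^{\varepsilon d(x,y)}m(x)\tag{1}$$

and

$$\sum_y e^{-\gamma d(x,y)}m(y)=\gamma\int_0^\infty e^{-\gamma r}m(B_r(x))\,dr\le 2C_{\gamma/2}\,m(x).\tag{2}$$

Using (1) with $x$ and $y$ exchanged, and then (2), we find

$$\sum_y e^{-\gamma d(x,y)}\le C_{\gamma/2}\sum_y e^{-\gamma d(x,y)/2}\,\frac{m(y)}{m(x)}\le 2C_{\gamma/2}C_{\gamma/4}=:K .$$

This settles $p=\infty$ and shows that balls are finite. For $p<\infty$, Hölder's inequality gives

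$$|E_\gamma f(x)|^p\le K^{p-1}\sum_ye^{-\gamma d(x,y)}|f(y)|^p.$$

Multiply by $m(x)$, sum over $x$, and apply (2). ∎

### The weights

For $a\in X$ and $\varepsilon>0$ let $\phi=\phi_{a,\varepsilon}=e^{-\varepsilon d(a,\cdot)}$. Then $0\le\phi\le1$ and $\phi(a)=1$. By the triangle inequality,

$$|\phi(x)-\phi(y)|\le\big(e^{\varepsilon d(x,y)}-1\big)\min\{\phi(x),\phi(y)\}\qquad\text{if }d(x,y)<\infty.\tag{3}$$

These weights detect localization. For fixed $\varepsilon$ and a bounded operator $T$ on $\ell^p$, $p<\infty$,

$$\|\phi_{a,\varepsilon}Tf\|_p\le L\|\phi_{a,\varepsilon}f\|_p\ \text{ for all }a,f
\quad\Longrightarrow\quad |T|\le L\,C_{\varepsilon/2}\,E_{\varepsilon/2}.\tag{4}$$

Indeed, take $f=1_y$ and keep only the term at $a$ in the left-hand norm. This gives $|T(a,y)|\le L\,(m(y)/m(a))^{1/p}e^{-\varepsilon d(a,y)}$. Now apply (1) with $\varepsilon/2$.

### Inverses of localized matrices

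**Lemma 3.** *Assume (V). If a localized matrix $A$ is invertible on $\ell^p$ for one $p\in[1,\infty)$, then it is invertible on $\ell^q$ for every $q\in[1,\infty)$.*

*Proof.* Let $|A|\le CE_{2\gamma}$. Let $G$ be the inverse of $A$ on $\ell^p$, and let $N$ be the norm of $G$. Take $0<\varepsilon\le\gamma$ and $\phi=\phi_{a,\varepsilon}$. By convexity, $e^{\varepsilon r}-1\le(\varepsilon/\gamma)e^{\gamma r}$ for $r\geq0$. So (3) gives, for $u\in\ell^p$,

$$\big|A(\phi u)(x)-\phi(x)Au(x)\big|\le\sum_y|A(x,y)|\,|\phi(y)-\phi(x)|\,|u(y)|\le\frac{C\varepsilon}{\gamma}\,\big(E_\gamma|\phi u|\big)(x).$$

By Lemma 2 we can fix $\varepsilon$, independently of $a$, so small that $N(C\varepsilon/\gamma)\|E_\gamma\|_{p\to p}\le\frac12$. Then

$$\|\phi u\|_p\le N\|A(\phi u)\|_p\le N\|\phi Au\|_p+\tfrac12\|\phi u\|_p .$$

All terms are finite because $\phi\le1$. With $u=Gf$ we obtain $\|\phi Gf\|_p\le2N\|\phi f\|_p$. Hence $G$ is localized, by (4).

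By Lemma 2, both $A$ and $G$ are bounded on $\ell^q$. The identities $AGf=GAf=f$ hold on $C_c$, and therefore on $\ell^q$ by density. ∎

### The heat semigroup

**Lemma 4.** *Assume (D) and (V). Let $\phi=\phi_{a,1}$ and $\kappa=e^{2s}/2$. Then*

$$\|\phi\, e^{-tH}f\|_2\le e^{\kappa t}\|\phi f\|_2\qquad(f\in\ell^2,\ t\ge0).$$

*Proof.* Balls are finite, so by (D) each point has finitely many neighbours. Hence $\mathcal H$ is defined on all functions and maps $C_c$ to $C_c$, and $H$ is the Friedrichs extension of $\mathcal H|_{C_c}$. For $u\in D(H)$ we have $\langle Hu,1_x\rangle=\langle u,\mathcal H1_x\rangle=\langle\mathcal Hu,1_x\rangle$. Thus $Hu=\mathcal Hu$.

Let $u$ be any function and let $\eta\in C_c$ be real. In the following difference of finite sums, the diagonal terms cancel, including all those containing $c$:

$$Q(\eta u)-\operatorname{Re}\langle\mathcal Hu,\eta^2u\rangle=\sum_{x,y}b(x,y)\,\eta(x)\big(\eta(x)-\eta(y)\big)\operatorname{Re}\big(o(x,y)u(y)\overline{u(x)}\big).$$

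The last factor is symmetric in $x$ and $y$. Symmetrizing, we obtain

$$Q(\eta u)-\operatorname{Re}\langle\mathcal Hu,\eta^2u\rangle\le\frac12\sum_{x,y}b(x,y)\big(\eta(x)-\eta(y)\big)^2|u(x)|\,|u(y)|.\tag{5}$$

Choose $\eta=\max(\phi-1/n,0)$, which lies in $C_c$ because balls are finite. For neighbours $x,y$, (3) and the inequality $e^r-1\le re^r$ give

$$(\eta(x)-\eta(y))^2\le(\phi(x)-\phi(y))^2\le e^{2s}d(x,y)^2\phi(x)\phi(y).$$

Since $Q(\eta u)\ge0$, it follows for $u\in D(H)$ that

$$-\operatorname{Re}\langle Hu,\eta^2u\rangle\le\kappa\sum_{x,y}b(x,y)d(x,y)^2\,|(\phi u)(x)|\,|(\phi u)(y)|\le\kappa\|\phi u\|_2^2 .$$

The last step uses Cauchy–Schwarz and (D). As $n\to\infty$, $\eta\to\phi$ uniformly, so we may replace $\eta$ by $\phi$ on the left. For $u_t=e^{-tH}f$ and $t>0$ this gives

$$\frac{d}{dt}\|\phi u_t\|_2^2=-2\operatorname{Re}\langle Hu_t,\phi^2u_t\rangle\le2\kappa\|\phi u_t\|_2^2 .$$

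Integrating proves the lemma. ∎

### Proof of Theorem 1

Let $P_t$ be the matrix of $e^{-tH}$. By Lemma 4 and (4),

$$|P_t|\le C_{1/2}\,e^{\kappa t}E_{1/2}.\tag{6}$$

Let $1\le p<\infty$. By Lemma 2, $P_t$ is bounded on $\ell^p$ with norm at most a constant times $e^{\kappa t}$. The semigroup law extends from $C_c$ to $\ell^p$ by density. As $t\to0$, we have $P_t1_y\to1_y$ pointwise, and by (6) these functions are dominated by a multiple of $E_{1/2}1_y\in\ell^p$. So they converge in $\ell^p$. By density, the semigroup is strongly continuous on $\ell^p$.

Put $\alpha=\kappa+1$ and $R(x,y)=\int_0^\infty e^{-\alpha t}P_t(x,y)\,dt$. This matrix is localized by (6). For every $p<\infty$ it is the matrix of $(H_p+\alpha)^{-1}$. Thus $R$ maps $\ell^p$ bijectively onto $D(H_p)$, and for $z\in\mathbb C$,

$$(H_p-z)R=I-(z+\alpha)R .$$

Therefore $z\notin\sigma(H_p)$ if and only if the localized matrix $I-(z+\alpha)R$ is invertible on $\ell^p$. By Lemma 3 this condition does not depend on $p$. Hence $\sigma(H_p)=\sigma(H)\subseteq\mathbb R$ for $p<\infty$. Finally, $\sigma(H_\infty)=\sigma(H_1^*)=\sigma(H_1)$. ∎

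## 3. Hodge Laplacians

Let $X$ be the set of simplices of a simplicial complex, with a weight $m$. Faces and cofaces are always of codimension one. We follow the conventions of [BK]: the cofaces of each simplex have finite total weight, and the empty simplex is included only if the vertices have finite total weight.

The coboundary $\delta$ has entry $\pm1$ at $(\sigma,\tau)$ if $\tau$ is a face of $\sigma$, and entry $0$ otherwise. Its formal adjoint is $\partial$. The operators $\Delta^+$, $\Delta^-$ and $\Delta^H$ come from the closures of the forms $\|\delta f\|_2^2$, $\|\partial f\|_2^2$ and $\|\delta f\|_2^2+\|\partial f\|_2^2$ on $C_c$.

Each of these forms is of the type in Section 1. Its coefficients are read off from the associated sesquilinear form:

$$b(x,y)\,o(x,y)=-Q(1_y,1_x)\quad(x\ne y),\qquad c(x)=Q(1_x)-\sum_yb(x,y).$$

The last sum is finite by the assumption on cofaces. This is the representation used in [BK], and for $\Delta^H$ the function $c/m$ is the Forman curvature. Theorem 1 therefore contains [BK, Theorem 5.5], without its curvature hypothesis:

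**Corollary 5.** *Let $\circ\in\{+,-,H\}$. If the graph of $\Delta^\circ$ satisfies (D) and (V) for some pseudometric, then $\sigma(\Delta^\circ_p)=\sigma(\Delta^\circ_2)$ for all $1\le p\le\infty$.*

The next statement is [BK, Theorem 1.2]. It needs only Lemmas 2 and 3.

**Corollary 6.** *Let $m\equiv1$, and let $d_0$ be the graph distance on the $1$-skeleton. Suppose that for every $\varepsilon>0$ there is $C_\varepsilon$ such that all $d_0$-balls of radius $r$ contain at most $C_\varepsilon e^{\varepsilon r}$ vertices. Then $\sigma(\Delta^H_p)=\sigma(\Delta^H_2)$ for all $1\le p\le\infty$.*

*Proof.* The finite case is trivial, so assume the complex is infinite. All simplices in $X$ are then nonempty. Choose a vertex $v_\tau\in\tau$ for each $\tau\in X$, and put $d(\tau,\tau')=d_0(v_\tau,v_{\tau'})$.

Let $k$ bound the number of vertices in a $d_0$-ball of radius $1$. Each vertex lies in at most $2^k$ simplices, so $d$ satisfies (V). Each simplex has at most $k$ faces and at most $k$ cofaces, so the entries of $\Delta=\delta\partial+\partial\delta$ are bounded by $2k$. An entry $\Delta(\tau,\tau')$ vanishes unless $\tau$ and $\tau'$ share a face or a coface, and in that case $d(\tau,\tau')\le2$.

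Thus $\Delta$ is localized. By Lemma 2 it is bounded on every $\ell^p$, so the heat semigroup is its exponential series and $\Delta^H_p=\Delta$. Apply Lemma 3 to $\Delta-z$ for $p<\infty$, and take adjoints for $p=\infty$. ∎

## 4. An example without a form bound

Let $X=\mathbb N\times\{1,2,3\}$ and $m\equiv1$. Make $\{n\}\times\{1,2,3\}$ a triangle, with $b=n$ and $o=-1$ on its edges and $c=-n$ at its vertices. Join $(n,1)$ to $(n+1,1)$ by an edge with $b=o=1$. Then

$$Q(f)=\sum_n n\,|f(n,1)+f(n,2)+f(n,3)|^2+\sum_n|f(n,1)-f(n+1,1)|^2\ge0 .$$

This form is closable, since it comes from a nonnegative symmetric operator on $C_c$.

Give the edges of the $n$-th triangle length $1/(2\sqrt n)$, and all other edges length $1/2$. The path metric satisfies (D) with $s=1/2$. A ball of radius $r$ has at most $3(4r+1)$ points, so (V) holds and Theorem 1 applies.

However, $f_n=1_{(n,2)}-1_{(n,3)}$ satisfies $Q(f_n)=0$, $\|f_n\|_2^2=2$ and $\sum c_-|f_n|^2=2n$. So (F) fails for all $M$ and $C$.

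## Appendix. The heat equation

Nothing above depends on this appendix. For completeness, we also prove the other theorem in the introduction of [BK], their Theorem 1.1. It states that for $m\equiv1$ the heat equation for $\Delta^H$ is solved pointwise by a strongly continuous semigroup on $\ell^p$ in each of two cases:

- **(a)** (F) holds and $|1-2/p|<(M+1)^{-1/2}$. This is their interval for $p$, rewritten.
- **(b)** The $1$-skeleton has at most uniform exponential growth, and $1\le p\le\infty$.

In case (b), the number $k$ in the proof of Corollary 6 is finite. So $\delta$ and $\partial$ have at most $k$ nonzero entries, all equal to $\pm1$, in each row and column. They are therefore bounded on every $\ell^p$, and the exponential series gives the semigroup.

When $m\equiv1$, every simplex has finitely many cofaces, and hence finitely many neighbours. So case (a) follows from the next proposition, which also covers the endpoints of the interval when $M>0$. Its first step goes back to Liskevich and Semenov [LS].

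**Proposition 7.** *In the setting of Section 1, drop (D) and (V). Assume instead that every point has finitely many neighbours and that (F) holds. Let $1<p<\infty$ and $\theta=1-2/p$, and suppose $(M+1)\theta^2\le1$. Then $e^{-tH}$ extends to a strongly continuous semigroup $P_t$ on $\ell^p$, and*

$$\tfrac{d}{dt}P_tf(x)=-\mathcal HP_tf(x)\qquad(f\in\ell^p,\ x\in X,\ t\ge0).$$

*Proof.* The proofs of (5) and of $Hu=\mathcal Hu$ used only that each point has finitely many neighbours, so both are available.

For $u\in C_c$, let $\eta=|u|^{p/2-1}$ on the support of $u$ and $\eta=0$ elsewhere. Put $v=\eta u$. We claim that

$$(\eta(x)-\eta(y))^2|u(x)|\,|u(y)|\le\theta^2\big(|v(x)|-|v(y)|\big)^2 .$$

This is trivial if $u(x)u(y)=0$. Otherwise write $|v(x)/v(y)|=e^{2h}$ and note that $\eta=|v|^\theta$ at both points. After division by $4|v(x)v(y)|$, the claim reads $\sinh^2(\theta h)\le\theta^2\sinh^2h$. This holds because $|\theta|\le1$ and $\sinh$ is convex on $[0,\infty)$.

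By the triangle inequality and (F),

$$\frac12\sum_{x,y}b(x,y)\big(|v(x)|-|v(y)|\big)^2\le Q(v)+\sum_Xc_-|v|^2\le(M+1)Q(v)+C\|u\|_p^p .$$

Inserting both estimates into (5) and using $(M+1)\theta^2\le1$, we get

$$\operatorname{Re}\langle\mathcal Hu,|u|^{p-2}u\rangle\ge-C\|u\|_p^p\qquad(u\in C_c).\tag{7}$$

Let $\alpha>C$ and $f\in\ell^2\cap\ell^p$, and choose finite sets $K_n\uparrow X$. Give the form domain the inner product $Q+\alpha\langle\cdot,\cdot\rangle$. Let $u_n$ be the orthogonal projection of $(H+\alpha)^{-1}f$ onto the functions supported in $K_n$. Then $\langle(\mathcal H+\alpha)u_n,g\rangle=\langle f,g\rangle$ for all $g$ supported in $K_n$. Taking $g=|u_n|^{p-2}u_n$ and using (7) and Hölder's inequality gives $(\alpha-C)\|u_n\|_p\le\|f\|_p$.

Since $C_c$ is dense in the form domain, $u_n\to(H+\alpha)^{-1}f$ pointwise. By Fatou's lemma,

$$\|(H+\alpha)^{-1}f\|_p\le(\alpha-C)^{-1}\|f\|_p .$$

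The spectral theorem gives $e^{-tH}f=\lim_n(I+tH/n)^{-n}f$ in $\ell^2$. Applying Fatou's lemma again yields $\|e^{-tH}f\|_p\le e^{Ct}\|f\|_p$. So $e^{-tH}$ extends to a semigroup $P_t$ on $\ell^p$ with this bound.

For $f\in C_c$, the functions $t\mapsto P_tf(x)$ are continuous and satisfy

$$P_tf(x)=f(x)-\int_0^t\mathcal HP_\tau f(x)\,d\tau .$$

The integrand involves only finitely many values of $P_\tau f$. Both facts therefore extend to all $f\in\ell^p$ by approximation, which is locally uniform in $t$. This proves the heat equation.

Finally, $C_c$ is dense in the dual of $\ell^p$, so $P_t$ is weakly continuous. A weakly continuous semigroup on a Banach space is strongly continuous [EN, Theorem I.5.8]. ∎

## References

[BK] P. Bartmann, M. Keller, *The heat equation and independence of the spectrum of the Hodge Laplacian on $\ell^p$*, arXiv:2602.18597 (2026).

[BHK] F. Bauer, B. Hua, M. Keller, *On the $l^p$ spectrum of Laplacians on graphs*, Adv. Math. 248 (2013), 717–735.

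[BHY] F. Bauer, B. Hua, S.-T. Yau, *Sharp Davies–Gaffney–Grigor'yan lemma on graphs*, Math. Ann. 368 (2017), 1429–1437.

[CT] J.-M. Combes, L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973), 251–270.

[D] E. B. Davies, *Heat kernel bounds, conservation of probability and the Feller property*, J. Anal. Math. 58 (1992), 99–119.

[EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[G] M. P. Gaffney, *The conservation property of the heat equation on Riemannian manifolds*, Comm. Pure Appl. Math. 12 (1959), 1–11.

[HV] R. Hempel, J. Voigt, *The spectrum of a Schrödinger operator in $L_p(\mathbb R^\nu)$ is $p$-independent*, Comm. Math. Phys. 104 (1986), 243–250.

[J] S. Jaffard, *Propriétés des matrices « bien localisées » près de leur diagonale et quelques applications*, Ann. Inst. H. Poincaré Anal. Non Linéaire 7 (1990), 461–476.

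[KV] P. C. Kunstmann, H. Vogt, *Weighted norm estimates and $L_p$-spectral independence of linear operators*, Colloq. Math. 109 (2007), 129–146.

[LS] V. A. Liskevich, Yu. A. Semenov, *Some problems on Markov semigroups*, in: Schrödinger Operators, Markov Semigroups, Wavelet Analysis, Operator Algebras, Akademie Verlag, 1996, 163–217.

[LV] V. Liskevich, H. Vogt, *On $L^p$-spectra and essential spectra of second-order elliptic operators*, Proc. London Math. Soc. 80 (2000), 590–610.

[Sh] M. A. Shubin, *Spectral theory of elliptic operators on non-compact manifolds*, Astérisque 207 (1992), 35–108.

[St] K.-T. Sturm, *On the $L^p$-spectrum of uniformly elliptic operators on Riemannian manifolds*, J. Funct. Anal. 118 (1993), 442–453.
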